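\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{thm}{Theorem}

\begin{document}

\begin{titlepage}
\vspace*{1cm}
\begin{center}
{\Large\bf The Grassmannian Coupling and the Unwinding\\ of Knots in $SU(2)$ Yang-Mills Theory\\}
\vspace{8mm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{10mm}
\begin{center}
{\large\bf Abstract}
\end{center}
\noindent
Spin-charge separated $SU(2)$ Yang-Mills theory contains an $O(3)$ sigma model and a Grassmannian sigma model, and each has been proposed to carry stable knots. We identify the two models and their interaction, globally, with a single $\C P^3$ model. The interaction has exactly the strength at which the target changes topology and the Hopf charges are lost. We then prove that the knots, which remain exact solutions of the coupled model on $\R^3$, are unstable whenever their energy is below $32\sqrt6\,\pi\eu$, about five times that of the lightest one. They unwind to the vacuum along an explicit path of decreasing energy, even with the condensate and the supercurrent frozen. Without a potential term this covers the minimizers of Hopf charge up to five by analytic estimates, and up to eight, including the trefoil, by published numerical energies. For every charge we bound the barrier against unwinding.
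\vfill
\end{titlepage}

\section{Introduction}

Faddeev and Niemi \cite{FN} rewrote pure $SU(2)$ Yang-Mills theory in variables that separate the spin of the off-diagonal gluons from their charge. The resulting Lagrangian contains an $O(3)$ sigma model with the quartic term of the Faddeev model, coupled to a sigma model on the Grassmannian of two-planes in $\R^4$. The Faddeev model has knotted solitons \cite{FN97,LY,Sut}, and it was proposed in \cite{FN} that both sigma models may support stable closed strings.

The Grassmannian part was examined by Marsh \cite{Marsh}. He derived its metric from the factorization of the oriented Grassmannian into two spheres, and expressed the interaction with the $O(3)$ field through local one-forms on these spheres. Niemi and Slizovskiy \cite{NS} then showed that the internal $U(1)$ bundle is non-trivial, and described a $\Z_2$ redundancy of the variables. The coupled models have since been used in a study of the gluon condensate \cite{Efr}, and they are still quoted as supporting knotted solitons \cite{Had}.

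The evidence for these solitons, however, comes from one sphere at a time, with the other fields held fixed. To our knowledge it has not been determined what the target space of the coupled model is, or whether a knot survives when the interaction is taken into account. These are the questions of this article.

We first replace the local description in \cite{Marsh} by a global one, valid in any dimension. In four dimensions the two sigma models and their interaction add up to the Fubini-Study metric of $\C P^3$, and the quartic term is the square of the K\"ahler form. The calculation is elementary, and is a relative of the projective form of multicomponent Ginzburg-Landau theory \cite{Hin,BFN}. It shows that no Hopf charge survives the coupling.

A soliton without a topological charge may still be a local minimum of the energy. Our main result excludes this below an explicit energy. The closest result we know is due to Speight \cite{Sp}. He proved that a dynamical supercurrent removes the topological energy bound of the Faddeev model and destabilizes the unit Hopf map on a three-sphere. The corresponding instability on $\R^3$ was found numerically \cite{JS}. The mechanism here is different, since it operates with the supercurrent set to zero. The proof is on $\R^3$, and it uses no symmetry and no explicit form of the soliton.

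\section{Spin-Charge Decomposition}

We follow \cite{FN,Marsh}. Space-time is Euclidean $\R^4$ with indices $a,b$, and a dot denotes the complex \emph{bilinear} product. Euler's number is written $\eu$. The gauge field is split into $A_a=A^3_a$ and
\begin{align}
X^+=A^1+iA^2=\rho Z,\qquad Z=u_1e+u_2\bar e,\qquad |u_1|^2+|u_2|^2=1. \label{dec}
\end{align}
The holons are $\psi_{1,2}=\rho u_{1,2}$. The spinon $e=(e^1+ie^2)/\sqrt2$ is built from an orthonormal pair, so that $e\cdot e=0$ and $\bar e\cdot e=1$. The pair spans a point of the oriented Grassmannian $\tilde G_{2,4}\simeq S^2\times S^2$. If $\vec E,\vec B$ are the electric and magnetic parts of the unit bivector $e^1\wedge e^2$, the two spheres are parametrized by $\vec\xi^{\,\pm}=\vec E\pm\vec B$.

The $O(3)$ field and the internal connection are
\begin{align}
\vec n=u^\dagger\vec\sigma u,\qquad n_+=n_1+in_2=2\bar u_1u_2,\qquad C=i\,\bar e\cdot de .
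\end{align}
The decomposition is unchanged by the group $U_I(1)$, which multiplies $e$ and $u_2$ by a phase and $u_1$ by the opposite phase. The covariant derivatives are
\begin{align}
\nabla e=(d+iC)e,\quad \nabla u=(d-iC\sigma^3)u,\quad \nabla n_+=(d+2iC)n_+,\quad \nabla n_3=dn_3 .
\end{align}
In \cite{FN,Marsh} this freedom is removed by making $e_0$ positive. We leave it unfixed, so that our formulae hold globally.

With the gauge fixing term $\frac12|(\del_a+iA_a)X_a^+|^2$, and up to a surface term, the Yang-Mills Lagrangian is \cite{FN}
\begin{align}
\mathcal L=\frac14\mathcal F_{ab}^2+\frac12(\del_a\rho)^2+\frac12\rho^2J_a^2+\frac12\rho^2\,g_1(\del_a,\del_a)+\frac38\rho^4(1-n_3^2)-\frac38\rho^4 . \label{L}
\end{align}
Here $J=iu^\dagger\nabla u-A$ is the supercurrent, $H_{ab}=\frac12(e^1_ae^2_b-e^1_be^2_a)$, and
\begin{align}
\mathcal F_{ab}&=\del_aJ_b-\del_bJ_a-f_{ab}-2\rho^2n_3H_{ab}, \label{F}\\
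f_{ab}&=-\tfrac12\,\vec n\cdot\del_a\vec n\times\del_b\vec n+\del_a(n_3C_b)-\del_b(n_3C_a). \label{f}
\end{align}
The sigma model terms are given by the quadratic form
\begin{align}
g_\kappa=\tfrac14(\nabla\vec n)^2+|\nabla e|^2+\kappa\,\re\big(n_+\,d\bar e\cdot d\bar e\big) \label{g}
\end{align}
at $\kappa=1$. The first term is the $O(3)$ model. The second is the Grassmannian model, since
\[
|\nabla e|^2=\tfrac12|d(e^1\wedge e^2)|^2=\tfrac12\big(d\vec E^2+d\vec B^2\big).
\]
The third is the interaction. We have given it a coefficient $\kappa$ in order to see what is special about the Yang-Mills value.

\section{Projective Decomposition}

In this section $e$ may have any number $m\ge3$ of components. The pairs $(e,\vec n)$ modulo $U_I(1)$ form a two-sphere bundle $M$ over $\tilde G_{2,m}$, of dimension $2m-2$. Both $g_\kappa$ and $f$ are globally defined on $M$, and (\ref{dec}) defines a map
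\[
\Phi:M\to\C P^{m-1},\qquad (e,\vec n)\mapsto[Z].
\]
For a unit vector $Z$, put
\begin{align}
a=i\bar Z\cdot dZ,\qquad DZ=dZ+iaZ .
\end{align}
Then $|DZ|^2=|dZ|^2-a^2$ is the Fubini-Study metric, and $da$ is a constant multiple of its K\"ahler form. We will show that
\begin{align}
g_1=|DZ|^2,\qquad f=da,\qquad 1-n_3^2=|Z\cdot Z|^2 . \label{FS}
\end{align}

The last identity follows from $Z\cdot Z=2u_1u_2$. For the others, note that $e\cdot\nabla e=\bar e\cdot\nabla e=0$. The three terms of
\[
dZ=(\nabla u_1)\,e+(\nabla u_2)\,\bar e+\big(u_1\nabla e+u_2\nabla\bar e\big)
\]
are therefore orthogonal in the Hermitian product. It follows that
\begin{align}
a&=iu^\dagger\nabla u=iu^\dagger du+n_3C, \label{a}\\
|DZ|^2&=\big(|\nabla u|^2-|u^\dagger\nabla u|^2\big)+|\nabla e|^2+2\re\big(\bar u_1u_2\,\nabla\bar e\cdot\nabla\bar e\big). \label{DZ}
\end{align}
The first bracket of (\ref{DZ}) equals $\frac14(\nabla\vec n)^2$, because the Hopf map $u\mapsto\vec n$ doubles horizontal lengths. In the last term $\nabla\bar e\cdot\nabla\bar e=d\bar e\cdot d\bar e$, because $e$ is null. This gives the first identity. The two-form $d(iu^\dagger du)$ is $-\frac12$ times the area form of $\vec n$, so (\ref{a}) gives the second.

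The map $\Phi$ is onto, since the real and imaginary parts of any $Z$ lie in some plane. Its fibres can be read off from
\[
Z\wedge\bar Z=n_3\,e\wedge\bar e .
\]
If $n_3\neq0$, the real and imaginary parts of $Z$ determine the plane. There are then two preimages, one for each orientation; this is the $\Z_2$ of \cite{NS}. If $n_3=0$, then $[Z]$ is a real line. Its preimage is the sphere $S^{m-2}$ of all oriented planes containing that line. So $\Phi$ is two-to-one away from the equators of $M$, and it collapses the equators onto $\R P^{m-1}$. The poles $n_3=\pm1$ are sent to the quadric $Z\cdot Z=0$. This picture of projective space is classical in geometry, see for instance \cite{Biran}.

The collapse is the work of the interaction. At a given point, use $U_I(1)$ to make $n_+$ non-negative, and write $\nabla e=x+iy$. The real vectors $x,y$ are normal to the plane and otherwise arbitrary. Then
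\begin{align}
g_\kappa=\tfrac14(\nabla\vec n)^2+\big(1+\kappa|n_+|\big)\,x^2+\big(1-\kappa|n_+|\big)\,y^2 .
\end{align}
Hence $g_\kappa$ is a Riemannian metric on $M$ if and only if $|\kappa|<1$. At $\kappa=1$ it degenerates on the equators in exactly $m-2$ directions, those along the fibres of $\Phi$.

In conclusion, \emph{the coupled sigma model is the $\C P^{m-1}$ model, and the Yang-Mills interaction has the critical strength at which the target ceases to be $M$.} For $m=4$, the bundle $M$ has the section $n_3=1$, so its homotopy sequence splits and
\[
\pi_3(M)=\Z^3,\qquad\text{whereas}\qquad\pi_3(\C P^3)=0 .
\]
Any weaker coupling would leave three Hopf charges, one for each of $\vec n$, $\vec\xi^{\,+}$ and $\vec\xi^{\,-}$. Yang-Mills theory keeps none of them. A partial loss of Hopf charge in a different enlarged target was found in \cite{AS}.

\section{The Knots}

We return to $m=4$ and consider time-independent fields. From now on $\nabla$ is the ordinary gradient on $\R^3$.

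The Faddeev model is obtained from (\ref{L}) by four steps: one makes $\rho$ constant, sets $J=0$, omits the term $2\rho^2n_3H_{ab}$ in (\ref{F}), and freezes the spinon. We take only the first three, so the Grassmannian field and its couplings in (\ref{f}) and (\ref{g}) are kept. Measure lengths in units of $1/\rho$ and drop the constant in (\ref{L}). By (\ref{FS}), the action per unit time is $\rho/2$ times the energy
\begin{align}
\En=\En_2+\En_4+\En_0=\int|DZ|^2+\int|b|^2+\mu\int|Z\cdot Z|^2,\qquad b=\curl a . \label{E}
\end{align}
The Lagrangian gives $\mu=3/4$. The potential is often omitted, so we allow any $\mu\ge0$.

A \emph{field} will mean a map $Z\in W^{1,2}_{\rm loc}(\R^3,S^7)$ with $\En<\infty$. This includes weak minimizers of the Faddeev model, since every $S^2$-valued map of finite Faddeev energy has a lift to $S^3$ with square integrable gradient \cite[Proposition 22]{AK}.

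A variation of $Z$ changes $a$ by $2\re(i\,\delta\bar Z\cdot DZ)$ plus a gradient. The field equation for $Z=z$ is therefore $\Hs z=0$, where
\begin{align}
\Hs W=-D^2W+2i\,(\curl b)\cdot DW-\big(|Dz|^2+2\mu|z\cdot z|^2\big)W+2\mu\,(z\cdot z)\,\bar W . \label{H}
\end{align}
Here $D=\nabla+ia$ and $b$ are those of $z$. A smooth solution of finite energy has a conserved and integrable stress tensor, whose trace integrates to zero. This is Derrick's identity
\begin{align}
\En_4=\En_2+3\En_0 . \label{vir}
\end{align}
By scaling, it also holds for any weak minimizer in a class of fixed Hopf charge.

The proposed knots are of two kinds. For an \emph{$O(3)$ knot}, $e$ is constant and $z$ takes values in the fixed subspace $\Pi={\rm span}(e,\bar e)$. The energy reduces to
\begin{align}
\En=\frac14\int\Big((\del_i\vec n)^2+\frac12(\del_i\vec n\times\del_j\vec n)^2\Big)+\mu\int(1-n_3^2). \label{Fad}
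\end{align}
For a \emph{Grassmannian knot}, $n_3=1$ and one of $\vec\xi^{\,\pm}$ is constant. The planes are then complex lines of one fixed complex structure on $\R^4$ \cite{Marsh}. So $z$ takes values in an eigenspace $\Pi$ of that structure, which is two-dimensional and consists of null vectors. The energy is (\ref{Fad}) for the remaining sphere, without the potential. In both cases $\Hs z$ takes values in $\Pi$. Every solution of the reduced model is therefore an exact solution of the coupled one.

Before stating the result, we check that restoring the term $2\rho^2n_3H_{ab}$ would not help the knots. Let $\rho=1$, and impose the boundary condition $n_3\to\pm1$ of \cite{FN}. Take $e$ constant, $J=0$ and $Z=e\cos\chi+\bar e\sin\chi$. Then $a=0$, and the full Lagrangian (\ref{L}) is
\[
\mathcal L=\tfrac12|\nabla\chi|^2+\tfrac18\cos^22\chi=\tfrac18+\tfrac12\big(|\nabla\chi|^2-\chi^2\big)+O(\chi^4).
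\]
The second variation is negative for a sufficiently wide bump $\chi$. Now consider any smooth static solution with $Z\to e$ and $\nabla Z,J,\nabla J\to0$ at infinity. The coefficients of its second variation tend to those of the constant field. Distant disjoint copies of the bump then give infinitely many negative directions, whatever the charge. So with this boundary condition, stability is a real question only for the truncated energy (\ref{E}).

We treat fields $z$ that leave one direction unused. That is, we assume that there is a constant unit vector $v\in\C^4$ with
\begin{align}
\bar v\cdot z=0,\qquad\text{and, if $\mu>0$, also}\quad v\cdot z=v\cdot v=0 . \label{v}
\end{align}
Every $O(3)$ knot satisfies this for all $\mu$, with $v$ the spinon of the orthogonal plane. For $\mu=0$ it also holds for the Grassmannian knots, and for all fields with $X^+_0=0$. The next two sections prove the following.

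\begin{thm}
Put $\En_*=32\sqrt6\,\pi\eu$. Let $z$ be a field satisfying (\ref{v}), with energy $\En>0$ and with $\En_2\le\En_4$, as is the case whenever (\ref{vir}) holds. There is a continuous path of fields $Z_\epsilon$, $0\le\epsilon\le\pi/2$, from a gauge transform of $z$ to a constant, with fixed value at infinity, such that
\begin{align}
\En(Z_\epsilon)\le\En\cos^2\epsilon\,\Big(1+\frac{\En}{\En_*}\sin^2\epsilon\Big). \label{main}
\end{align}
Moreover:
\begin{enumerate}
\item[(i)] If $\En<\En_*$, the energy decreases strictly along the entire path.
\item[(ii)] If $\En<\En_*$ and $z$ is a smooth solution, the second variation at $z$ is negative on a smooth perturbation of compact support.
\item[(iii)] If $\En\ge\En_*$, the energy on the path exceeds $\En$ by at most $(\En-\En_*)^2/(4\En_*)$.
\end{enumerate}
\end{thm}

Continuity here means that $\nabla Z_\epsilon$, $b$ and $\sqrt\mu\,Z_\epsilon\cdot Z_\epsilon$ vary continuously in $L^2$.

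\section{The Coulomb Energy}

The only term that resists unwinding will turn out to be $\int|a|^2$ in the Coulomb gauge. We estimate it here in terms of the energy.

For any field, $da=i\,d\bar z\wedge dz$ as distributions, as one sees by mollifying $z$. Thus $\dv b=0$. If the third axis is chosen along $b$ at a given point, then
\[
|b|=2\,\big|\im(\overline{D_1z}\cdot D_2z)\big|\le|Dz|^2 .
\]
Hence $\|b\|_1\le\En_2$, while $\|b\|_2^2=\En_4$. In particular $b\in L^{6/5}$, so $\curl(-\Delta)^{-1}b$ is square integrable. It differs from $a$ by the gradient of a $W^{1,2}_{\rm loc}$ function. After multiplying $z$ by a phase, we may therefore assume that $\dv a=0$ and
\begin{align}
N:=\int|a|^2=\frac1{4\pi}\iint\frac{b(x)\cdot b(y)}{|x-y|}\,dx\,dy<\infty . \label{N}
\end{align}
This change of gauge preserves the energy, the condition (\ref{v}) and smoothness.

We claim that \emph{for every divergence-free $b\in L^1\cap L^2(\R^3)$ and every $R>0$,}
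\begin{align}
N\le\frac{R^2}{6}\,\|b\|_2^2+\frac{1}{8\pi\eu R}\,\|b\|_1^2 . \label{ineq}
\end{align}
The idea of exploiting the divergence condition through a bounded matrix kernel appears in the explicit $L^1$ estimates of Maz'ya and Shaposhnikova \cite{Maz,MS}. We apply it to a truncated Coulomb kernel.

Write $r=|x|$ and
\[
\frac1r=\Big(\frac1r-\frac1R\Big)_++G(r),\qquad G(r)=\min\Big(\frac1r,\frac1R\Big).
\]
The integral of the first part over $\R^3$ is $4\pi R^2/6$. By Young's inequality, its contribution to $N$ is at most the first term of (\ref{ineq}).

For the second part we use the fact that $\int b\cdot\nabla\varphi=0$ for every $C^1$ function $\varphi$ with bounded gradient. Indeed, $\varphi$ grows at most linearly, so cutting it off at radius $L$ produces an error bounded by a constant times $\int_{r>L}|b|$. It follows that
\[
\iint b_i(x)\,K_{ij}(x-y)\,b_j(y)\,dx\,dy
\]
is unchanged if we add to $K_{ij}$ the gradient $\del_iw_j$ of a $C^1$ vector field with bounded derivatives. This includes adding a constant matrix.

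Take $w=x\,r^{-1}\int_0^rG(t)\,dt$. With $\hat x=x/r$,
\[
\del_iw_j=G\,\delta_{ij}+p\,(\delta_{ij}-\hat x_i\hat x_j),\qquad
p(r)=\begin{cases}0,&r\le R,\\ r^{-1}\log(r/R),&r\ge R.\end{cases}
\]
The function $p$ lies between $0$ and $1/(\eu R)$. We may thus replace $G\delta_{ij}$ by
\[
K_{ij}=\frac{\delta_{ij}}{2\eu R}-p\,(\delta_{ij}-\hat x_i\hat x_j).
\]
All eigenvalues of this symmetric matrix have modulus at most $1/(2\eu R)$. The double integral is then at most $\|b\|_1^2/(2\eu R)$, and division by $4\pi$ proves (\ref{ineq}).

Choosing $R=\sqrt6$, we obtain for every field
\begin{align}
N\le\En_4+\frac{4\,\En_2^2}{\En_*} .
\end{align}
If $\En_2\le\En_4$, then $2\En_2\le\En$, and therefore
\begin{align}
\En_2+N\le\En+\frac{\En^2}{\En_*} . \label{key}
\end{align}

\section{The Unwinding}

Let $z$ be as in the theorem, and in the Coulomb gauge. We let the unused component condense, in the manner familiar from semilocal strings \cite{Hin}:
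\begin{align}
z_\epsilon=\cos\epsilon\;z+\sin\epsilon\;v,\qquad s=\cos^2\epsilon . \label{path}
\end{align}
This is a unit vector with gradient $\cos\epsilon\,\nabla z$. Its connection is $sa$ and its curvature is $sb$, so
\[
|Dz_\epsilon|^2=s|\nabla z|^2-s^2|a|^2=s|Dz|^2+s(1-s)|a|^2 .
\]
If $\mu>0$, then (\ref{v}) gives $z_\epsilon\cdot z_\epsilon=s\,z\cdot z$. The energy along the path is therefore exactly
\begin{align}
\En(z_\epsilon)=s\,\En_2+s(1-s)N+s^2(\En_4+\En_0)=s^2\En+s(1-s)(\En_2+N). \label{exact}
\end{align}

It remains to hold the value at infinity fixed. Since $\int|\nabla z|^2=\En_2+N$ is finite, Sobolev's inequality gives a constant unit vector $z_\infty$ with $z-z_\infty\in L^6$. This vector also satisfies (\ref{v}). For $\mu=0$, put
\[
T=v\,z_\infty^\dagger-z_\infty v^\dagger .
\]
For $\mu>0$, finiteness of $\En_0$ forces $z_\infty\cdot z_\infty=0$, so that $z_\infty,\bar z_\infty,v,\bar v$ is an orthonormal basis. In that case we add to $T$ its complex conjugate, which makes it real. Thus $\exp(\epsilon T)$ lies in $U(4)$ when $\mu=0$ and in $SO(4)$ when $\mu>0$. In either case it preserves the energy and sends $z_\infty$ to $\cos\epsilon\,z_\infty+\sin\epsilon\,v$. The path
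\[
Z_\epsilon=\exp(-\epsilon T)\,z_\epsilon
\]
is continuous, has the energy (\ref{exact}), has the value $z_\infty$ at infinity, and ends at the constant $z_\infty$.

Inserting (\ref{key}) in (\ref{exact}) gives (\ref{main}). Maximizing the right-hand side of (\ref{main}) over $s$ gives (iii). The derivative of (\ref{exact}) with respect to $s$ is an affine function of $s$. At $s=0$ it equals $\En_2+N>0$, and at $s=1$ it equals
\begin{align}
2\En-\En_2-N\ \ge\ \En\Big(1-\frac{\En}{\En_*}\Big). \label{slope}
\end{align}
For $\En<\En_*$ it is therefore positive on the whole interval, which proves (i).

We turn to (ii). Let $W$ be smooth with compact support. Let it take values in $\C v$ if $\mu=0$, and in ${\rm span}(v,\bar v)$ if $\mu>0$. The field $(1-\epsilon^2|W|^2)^{1/2}z+\epsilon W$ has connection $a+\epsilon^2\re(i\bar W\cdot DW)$. Expanding (\ref{E}), its energy is $\En+\epsilon^2q(W)+O(\epsilon^4)$, where
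\[
q(W)=\int(W,\Hs W),\qquad (Y,W)=\re(\bar Y\cdot W).
\]
The operator $\Hs$ is the one in (\ref{H}), and it is symmetric for this real product. It commutes with $T$, because $T$ is real whenever the antilinear term is present. Hence $\Hs(Tz)=0$.

Let $\chi(x)=\chi_1(x/L)$, where $0\le\chi_1\le1$ is smooth, compactly supported and equal to one on the unit ball. Put $\eta=\chi^2$. The function $W=\chi\,(v-Tz)$ takes values in the required subspace, and integration by parts gives
\begin{align}
q(W)=\int\eta\,(v,\Hs v)-\int\big(v,\Hs(\eta Tz)\big)+\int|\nabla\chi|^2\,|v-Tz|^2 . \label{three}
\end{align}
We let $L\to\infty$ in each term.

For the first term, $\dv a=0$ and (\ref{v}) give
\[
(v,\Hs v)=|a|^2-2a\cdot\curl b-|Dz|^2-2\mu|z\cdot z|^2 .
\]
Moreover $\int\eta\,a\cdot\curl b=\int\eta|b|^2+\int b\cdot(\nabla\eta\times a)$, which tends to $\En_4$. So the first term tends to $N-\En_2-2\En_4-2\En_0$.

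In the second term only derivatives of $\eta$ contribute, since $\Hs(Tz)=0$. Write $\zeta=\bar v\cdot Tz=\bar z_\infty\cdot z$. Then
\begin{align*}
\int\big(v,\Hs(\eta Tz)\big)&=\re\int\Big(-\zeta\,\Delta\eta-2\nabla\eta\cdot(\nabla\zeta+ia\zeta)+2i\zeta\,\curl b\cdot\nabla\eta\Big)\\
&=\int\nabla\eta\cdot\big(2a\im\zeta-\nabla\re\zeta\big)-2\int b\cdot(\nabla\im\zeta\times\nabla\eta).
\end{align*}
We have $\re\zeta=1-\frac12|z-z_\infty|^2$, $|\im\zeta|\le|z-z_\infty|$ and $|a|\le|\nabla z|$. The last line is therefore bounded in modulus by
\[
3\,\|\nabla\eta\|_3\,\|z-z_\infty\|_{L^6(r>L)}\,\|\nabla z\|_2+2\,\|\nabla\eta\|_\infty\,\|b\|_2\,\|\nabla z\|_2 .
\]
This tends to zero, because $\|\nabla\eta\|_3$ does not depend on $L$.

Finally, $v-Tz=T(z_\infty-z)$. The third term of (\ref{three}) is thus at most $\|\nabla\chi\|_3^2\,\|z-z_\infty\|^2_{L^6(r>L)}$, and it also tends to zero. Using (\ref{slope}),
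\begin{align}
\lim_{L\to\infty}q(W)=\En_2+N-2\En\le-\En\Big(1-\frac{\En}{\En_*}\Big).
\end{align}
This proves (ii) and completes the proof of the theorem.

The assumption $\En_2\le\En_4$ is not needed for the existence of a descending path. If $\En_2>\En_4>0$, shrinking the field lowers its energy until $\En_2=\En_4$. If $\En_4=0$, then $N=0$ and (\ref{exact}) is already monotonic. So \emph{every field that satisfies (\ref{v}) and has $\En<\En_*$ can be deformed to the vacuum with decreasing energy.}

\section{The Charges}

We now determine which knots lie below the threshold. Energies in the Faddeev model are usually quoted in Ward's unit \cite{Ward,Sut}, which for (\ref{Fad}) is $\En_W=8\sqrt2\,\pi^2$. In this unit
\begin{align}
\frac{\En_*}{\En_W}=\frac{4\sqrt3\,\eu}{\pi}=5.994\ldots
\end{align}

Let $\mu=0$. We use the standard axially symmetric trial fields. Project $\R^3$ stereographically to the three-sphere with coordinates $(\cos t\,\eu^{i\phi_1},\sin t\,\eu^{i\phi_2})$, $0\le t\le\pi/2$. The Euclidean metric is $\Omega^{-2}$ times the round one, where $\Omega=1-\cos t\cos\phi_1$. In an orthonormal basis of $\Pi$, the Lipschitz field
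\[
z=\big(\cos t\,\eu^{ik\phi_1},\ \sin t\,\eu^{il\phi_2}\big)
\]
has Hopf charge $Q=kl$, up to a choice of orientation. In the round metric $|Dz|^2=1+h$ and $|b|^2=4h$, where $h=k^2\sin^2t+l^2\cos^2t$. The Euclidean energies carry the weights $\Omega^{-1}$ and $\Omega$, whose averages over $\phi_1$ are $1/\sin t$ and $1$. Integration against $4\pi^2\sin t\cos t\,dt$ gives
\[
\En_2=\frac{4\pi^2}3(3+k^2+2l^2),\qquad\En_4=4\pi^2(k^2+l^2).
\]
At the best scale the energy is $2\sqrt{\En_2\En_4}$. This is $\sqrt2\,\En_W$ for $k=l=1$, and $\sqrt{20}\,\En_W$ for $k=l=2$.

These fields have $z-z_\infty=O(r^{-1})$ and $\nabla z=O(r^{-2})$. They can therefore be made constant outside a large ball at an arbitrarily small cost. They can then be placed side by side, so that charges and energies add, and a reflection reverses the charge. Since
\[
4\sqrt2<\sqrt{20}+\sqrt2<5.89,
\]
the infimum of the energy is below $\En_*$ for all $|Q|\le5$.

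For $0<\mu\le3/4$ we need a trial field with faster decay. In spherical coordinates $(r,\theta,\phi)$, take the unit-charge hedgehog
\[
z=\big(\cos F+i\sin F\cos\theta,\ \sin F\sin\theta\,\eu^{i\phi}\big),\qquad F=(\pi-r/\ell)_+ .
\]
In terms of the pull-backs $\omega_i$ of an invariant orthonormal coframe of $S^3$, the densities are $|Dz|^2=|\omega_1|^2+|\omega_2|^2$ and $|b|^2=4|\omega_1\wedge\omega_2|^2$. By spherical symmetry their integrals may be averaged over the three axes, which gives
\begin{align*}
\En_2&=\frac{8\pi}3\int_0^\infty\big(r^2F'^2+2\sin^2F\big)dr=\frac{8\pi^2}9(\pi^2+3)\,\ell,\\
\En_4&=\frac{16\pi}3\int_0^\infty\Big(2F'^2\sin^2F+\frac{\sin^4F}{r^2}\Big)dr\le\frac{20\pi^2}{3\ell}.
\end{align*}
Here we used $\int_0^\infty x^{-2}\sin^4x\,dx=\pi/4$. The potential is at most $3/4$ times the volume of the support, so $\En_0\le\pi^4\ell^3$. At $\ell=3/5$ the total is less than $200$, while $\En_*>669$. Three such hedgehogs therefore fit below the threshold.

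This establishes that \emph{every minimizer of the Faddeev energy with $1\le|Q|\le5$, embedded as either kind of knot, unwinds without a barrier in the coupled model with $\mu=0$. For $0<\mu\le3/4$ the same holds for the $O(3)$ minimizers with $1\le|Q|\le3$.} The conclusion applies equally to all fields of nearly minimal energy, so it does not depend on the minimum being attained.

The published numerical energies for $\mu=0$ carry the conclusion further. Sutcliffe \cite[Table 2]{Sut} reports the following lowest energies, with an estimated error of the order of one per cent:
\[
\begin{array}{c|ccccccccc}
Q&1&2&3&4&5&6&7&8&9\\ \hline
\En/\En_W&1.204&1.967&2.754&3.445&4.095&4.650&5.242&5.821&6.360
\end{array}
\]
On these values the theorem covers all $|Q|\le8$. This includes the links at $Q=5,6$ and the trefoil at $Q=7$. For his heaviest solution, with $Q=16$ and $\En=9.769\,\En_W$, part (iii) limits the barrier to about six per cent of the energy.

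The divergence condition in (\ref{ineq}) is essential for this range. Without it, the sharp Sobolev inequality and H\"older's inequality give only $N\le\frac13(2/\pi)^{4/3}\En_2^{4/3}\En_4^{1/3}$. The resulting threshold is $27\pi^2/2\approx1.19\,\En_W$, below the first entry of the table.

\section{Discussion}

We have shown that the $O(3)$ model, the Grassmannian model and their interaction form one $\C P^3$ model, and that in this model the light knots are unstable solutions which decay to the vacuum without a barrier.

The decay is hard to see in the variables $(e,\vec n)$. Take an $O(3)$ knot, with $v$ the spinon of the orthogonal plane. Along (\ref{path}) we have $n_3^2\ge1-\cos^4\epsilon$ everywhere. For any $\epsilon>0$ the field $\vec n$ therefore stays in one hemisphere, although for $\epsilon=0$ it covers the whole sphere. A small change of the gauge field is thus a large change of $\vec n$ and of the spinon, made possible by the degeneration of $g_1$ on the equator.

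The global description also bears on the vortices suggested in \cite{Marsh}. The unoriented Grassmannian is $(S^2\times S^2)/\Z_2$, which is a double cover of the space $\R P^2\times\R P^2$ used there. It does have a non-contractible loop. However, wherever a continuous $X^+$ determines a plane, the bivector $A^1\wedge A^2$ also orients it. The Grassmannian field then lifts to the simply connected $S^2\times S^2$, so a single-valued $X^+$ does not realize that loop.

Our results have definite limits. They concern the classical Lagrangian at constant $\rho$, and quantum corrections could change $\kappa$ or the potential. They do not cover solutions that use all four complex directions, or the Grassmannian knots when $\mu>0$. These have no topological protection, but we have not excluded that they are metastable.

Nor have we proved instability in the model (\ref{E}) for all charges, and the path (\ref{path}) cannot do so. For a knot, $|\int a\cdot b|=4\pi^2|Q|$, so that $N\ge16\pi^4Q^2/\En_4$. At $\mu=0$ the minimal energy grows only as $|Q|^{3/4}$ \cite{LY}, so the left-hand side of (\ref{slope}) is negative for large $|Q|$. Whether heavy knots decay by some other route remains open.

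\end{document}
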